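\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}
{\par\noindent\emph{Proof of the claim.}\ }
{\hfill $\triangleleft$\par\medskip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\df}{def}

\title{Blown-up Cycles Have Minimum Wiener Index\\ for Every Order and Every Radius at Least Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Wiener index} $W(G)$ of a connected graph $G$ is the sum of the distances over all unordered pairs of vertices. The \emph{radius} of $G$ is the least $r$ such that some vertex is within distance $r$ of all the others. Let $G_{n,r,s}$ be the $n$-vertex graph obtained from the cycle $C_{2r}$ by blowing up two consecutive vertices into cliques, one of which has order $s$.

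In 2013, Chen, Wu, and An conjectured that, for $r\geq3$, the graphs $G_{n,r,s}$ are exactly the graphs of minimum Wiener index among those of order $n$ and radius $r$. In 2021, Cambie proved this when $n$ is sufficiently large in terms of $r$, and observed that the cube $Q_3$ ties with $G_{8,3,1}$. We settle the problem for all $n$ and $r$. Every connected graph of order $n$ and radius $r\geq3$ satisfies
$W(G)\geq\binom n2+(r-1)^2(n-r)$,
and equality holds only for the graphs $G_{n,r,s}$ and for $Q_3$.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A basic question about a network is how small its total distance can be when some of its vertices are required to be far apart. We study this question under the requirement that \emph{every} vertex is far from some other vertex, that is, for graphs of prescribed radius. A prescribed diameter is witnessed by a single path. A prescribed radius has no such witness, since different vertices may have unrelated far vertices. The aim of this paper is to find the exact minimum in spite of this difficulty.

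Let $G=(V,E)$ be a connected graph with $n$ vertices, and let $d(u,v)$ denote the distance between $u$ and $v$. The \emph{ball} of radius $\rho$ around $v$ is $N_\rho[v]=\{u:d(u,v)\leq\rho\}$. The \emph{eccentricity} of $v$ is $e(v)=\max_u d(u,v)$, and the \emph{radius} of $G$ is the smallest eccentricity. The \emph{transmission} of $v$ and the \emph{Wiener index} of $G$ are
\[
 \sigma(v)=\sum_{u\in V}d(u,v)
 \qquad\text{and}\qquad
 W(G)=\frac12\sum_{v\in V}\sigma(v).
\]

For $r\geq3$, $n\geq2r$, and $1\leq s\leq n-2r+1$, the graph $G_{n,r,s}$ is defined as follows. Take a cycle $v_1v_2\cdots v_{2r}$. Replace $v_1$ by a clique of order $s$ and $v_2$ by a clique of order $n-2r+2-s$. Join all vertices of the first clique to $v_{2r}$, all vertices of the second clique to $v_3$, and the two cliques completely to each other.

This graph has radius $r$. It consists of a cycle $C_{2r}$ and a clique of $k=n-2r$ further vertices, each of which has total distance $r^2+1$ to the cycle. Hence
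\begin{equation}\label{eq:value}
 W(G_{n,r,s})=r^3+k(r^2+1)+\binom k2=\binom n2+(r-1)^2(n-r).
\end{equation}

\medskip
\noindent\textbf{Brief Survey:}
Vizing~\cite{vizing} determined the maximum number of edges in a graph of given order and radius. For $r\geq3$, the graphs $G_{n,r,s}$ attain it. Plesn\'ik~\cite{plesnik} determined the minimum Wiener index for given order and diameter. For given radius, the case $r=1$ is trivial, and Chen, Wu, and An~\cite{chen} treated $r=2$. For $r\geq3$, they conjectured that $W(G)\geq W(G_{n,r,1})$, with equality only for the graphs $G_{n,r,s}$; see also the survey~\cite{knor}. The closest earlier result is due to Cambie~\cite{cambie}, who proved the conjecture when $n$ is sufficiently large compared with $r$. He also noticed that the cube $Q_3$, with $W(Q_3)=48$, is an exception to the conjectured equality case. To our knowledge, it has remained open whether the inequality holds for all $n$ and $r$, and whether there are other exceptions.

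\medskip
\noindent\textbf{Our Contribution:}
The cycle $C_{2r}$ splits into $r$ pairs of vertices at distance $r$. Our first result says that every graph of radius $r$ has $r$ disjoint pairs that come close to this. The error is controlled by the transmission of an arbitrary vertex.

\begin{theorem}\label{thm:pairs}
Let $G$ be a connected graph of order $n$ and radius $r\geq3$. For every vertex $c$, there are $r$ disjoint pairs of vertices $\{u_1,v_1\},\ldots,\{u_r,v_r\}$ such that
\[
 \sum_{i=1}^r\max\{0,\,r-d(u_i,v_i)\}\leq\sigma(c)-(n-1)-(r-1)^2 .
\]
\end{theorem}

The proof adapts the method by which Islam~\cite{islam}, building on Beaudou, Brewster, and Foucaud~\cite{beaudou}, showed that the broadcast domination number is at most twice the multipacking number. That method has two steps. One first selects vertices on two isometric paths, where the second path leads to a vertex far from a chosen vertex of the first. One then repairs the remaining case using a vertex that is missed by two balls whose radii sum to $r-1$. Two-path arguments for the radius go back at least to Chung's proof in~\cite{ess}; see also~\cite{dvorak}.

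Here we match vertices of one path with vertices of the other. If a matched pair is too close, then the two paths fit into too small a ball. This forces additional vertices far from $c$, which increase $\sigma(c)$. All pairs but one are paid for in this way, each at a different distance from $c$. The last pair is repaired by an uncovered vertex.

Our second result is the conjectured inequality.

\begin{theorem}\label{thm:main}
Every connected graph $G$ of order $n$ and radius $r\geq3$ satisfies
\[
 W(G)\geq\binom n2+(r-1)^2(n-r).
\]
\end{theorem}

To deduce it, we show that two vertices at a large distance have a large sum of transmissions, again by a two-ball argument. We apply this to the pairs of Theorem~\ref{thm:pairs}. What is lost because some pairs are too close is recovered from the transmissions of the $n-2r$ unpaired vertices.

Our third result shows that the cube is the only exception.

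\begin{theorem}\label{thm:equality}
Equality holds in Theorem~\ref{thm:main} if and only if $G\cong G_{n,r,s}$ for some $s$, or $G\cong Q_3$.
\end{theorem}

\medskip
\noindent\textbf{Organisation:}
Section~\ref{sec:preliminaries} contains a covering lemma and a reformulation of the problem. Sections~\ref{sec:pairs}, \ref{sec:main}, and~\ref{sec:equality} prove Theorems~\ref{thm:pairs}, \ref{thm:main}, and~\ref{thm:equality}, respectively. Section~\ref{sec:conclusion} lists two further questions.

\section{Preliminaries}\label{sec:preliminaries}

Throughout, $G=(V,E)$ is a finite, simple, connected graph of order $n$ and radius $r\geq3$. A path is \emph{isometric} if it is a shortest path between its ends. Two vertices are \emph{far} from each other, and form a \emph{far pair}, if their distance is at least $r$. Every vertex is far from at least one vertex.

The following lemma is a form of the standard spanning-tree bound for the radius.

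\begin{lemma}\label{lem:cover}
Let $F$ be a tree, and let $\varphi:V(F)\to V$ send adjacent vertices to adjacent vertices. Then at least $2r-1-\diam(F)$ vertices of $G$ lie outside the image of $\varphi$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices outside the image. If there are none, then the image of a central vertex of $F$ has eccentricity at most $\lceil\diam(F)/2\rceil$ in $G$. Hence $\diam(F)\geq2r-1$.

Otherwise, some vertex $v$ outside the image is adjacent to a vertex $\varphi(y)$. Attach a new leaf to $y$ and map it to $v$. This raises the diameter by at most one and lowers the number of missed vertices by one.
\end{proof}

Taking $F$ to be a single vertex gives $n\geq2r$. We write
\[
 k=n-2r.
\]
Let $O_\rho(v)$ be the number of vertices outside $N_\rho[v]$. Lemma~\ref{lem:cover}, applied to a shortest-path tree of this ball, gives $O_\rho(v)\geq2(r-\rho)-1$. Therefore, the quantities
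\[
 \ex_\rho(v)=
 \begin{cases}
  O_\rho(v)-\bigl(2(r-\rho)-1\bigr),&1\leq\rho\leq r-1,\\
  O_\rho(v),&\rho\geq r,
 \end{cases}
\]
are nonnegative. The \emph{excess} of $v$ is $\ex(v)=\sum_{\rho\geq1}\ex_\rho(v)$. Since $\sigma(v)=\sum_{\rho\geq0}O_\rho(v)$, we have
\begin{equation}\label{eq:sigma}
 \sigma(v)=(n-1)+(r-1)^2+\ex(v).
\end{equation}
A lower bound of this kind on transmissions is also used in~\cite{cambie}. We note two special cases of the definition. If $\ex_1(v)=0$, then $v$ has degree $k+2$. If $\ex_{r-1}(v)=0$, then exactly one vertex is far from $v$.

Summing \eqref{eq:sigma} over all vertices and using $2(n-r)=n+k$, we obtain
\[
 W(G)-\binom n2-(r-1)^2(n-r)=\frac12\Bigl(\sum_{v\in V}\ex(v)-k(r-1)^2\Bigr).
\]
Thus Theorem~\ref{thm:main} is equivalent to
\begin{equation}\label{eq:goal}
 \sum_{v\in V}\ex(v)\geq k(r-1)^2,
\end{equation}
and the two inequalities have the same equality cases.

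A \emph{pairing} is a family $M$ of $r$ disjoint pairs of vertices. The \emph{deficit} of a pair $\{u,v\}$ is $\max\{0,r-d(u,v)\}$, and $\df(M)$ is the sum of the deficits of the pairs of $M$. By \eqref{eq:sigma}, Theorem~\ref{thm:pairs} asserts that for each vertex $c$ some pairing has $\df(M)\leq\ex(c)$.

\section{Relation Between Distant Pairs and Transmission (Proof of Theorem~\ref{thm:pairs})}\label{sec:pairs}

We first show that a shortcut between two isometric paths creates excess at their common initial vertex.

\begin{lemma}\label{lem:level}
Let $P$ and $Q$ be isometric paths starting at $c$. Let $a\in V(P)$ be at distance $\alpha$ from the last vertex of $P$, and let $b\in V(Q)$ be at distance $\beta$ from the last vertex of $Q$. Suppose that $\alpha+\beta=r-1$ and $d(a,b)\geq|\alpha-\beta|$. Let $1\leq\rho\leq r-1$ satisfy
\[
 \alpha-d(c,a)\leq\rho<d(c,b)-\beta .
\]
If none of the last $2\beta+1$ vertices of $Q$ lies on $P$, then $\ex_\rho(c)\geq r-d(a,b)$.
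\end{lemma}

\begin{proof}
Put $t=d(c,a)$ and $d=d(a,b)$. The last $2\beta+1$ vertices of $Q$ form a path $Q'$ with middle vertex $b$. All of them lie outside $N_\rho[c]$, because $d(c,b)-\beta>\rho$.

Take disjoint copies of a shortest-path tree of $N_\rho[c]$, of $P$, of a shortest $a$--$b$ path, and of $Q'$. Glue the first to the second at $c$, the second to the third at $a$, and the third to the fourth at $b$. The result is a tree $F$ with a natural map to $G$, and
\[
 \diam(F)\leq\max\{2\rho,\ 2\beta,\ \rho+t+\alpha,\ \alpha+d+\beta,\ \rho+t+d+\beta\}.
\]
The hypotheses give
\[
 \rho<d(c,b)\leq t+d,\qquad \beta\leq d+\alpha\leq d+\rho+t,\qquad
 \alpha\leq d+\beta,\qquad \alpha\leq\rho+t.
\]
These show, in order, that each of the first four terms is at most the fifth. By Lemma~\ref{lem:cover}, at least $2r-1-(\rho+t+d+\beta)$ vertices lie outside the image of $F$. All of them lie outside $N_\rho[c]$.

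The image itself contains at least $t+\alpha-\rho$ vertices of $P$ outside $N_\rho[c]$, and also the $2\beta+1$ vertices of $Q'$, which are not on $P$. Adding the three counts gives
\[
 O_\rho(c)\geq2r-2\rho-d+\alpha+\beta=\bigl(2(r-\rho)-1\bigr)+(r-d).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Let $L=e(c)\geq r$, and let $P=(x_0,\ldots,x_L)$ be an isometric path with $x_0=c$. If $L\geq2r-1$, then the pairs $\{x_i,x_{i+r}\}$, $0\leq i\leq r-1$, form a pairing of deficit $0$. So assume that $L\leq2r-2$, and put
\[
 h=L-r+1,\qquad \ell=r-1-h .
\]
Then $1\leq h\leq r-1$ and $0\leq\ell\leq r-2$.

Choose a vertex $z$ far from $x_h$, and let $Q=(z_0,\ldots,z_f)$ be an isometric path from $z_0=c$ to $z_f=z$. We have $r-h\leq f\leq L$. Put $g=f+h-r\geq0$. A common vertex of $P$ and $Q$ has the same index on both paths, namely its distance from $c$.

\begin{claim}\label{clm:overlap}
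If $x_t=z_t$, then $t\leq g/2$.
\end{claim}

\begin{claimproof}
We have $r\leq d(x_h,z)\leq|h-t|+f-t$. If $t\geq h$, the right side equals $f-h\leq L-h=r-1$, which is impossible. Hence $t<h$, and $r\leq h+f-2t$.
\end{claimproof}

For $0\leq j\leq\ell$, let $a_j=x_{h+j}$ and $b_j=z_{f-j}$. The index of $b_j$ is at least $f-\ell=g+1$, so $b_j$ is not on $P$ by Claim~\ref{clm:overlap}. Therefore,
\[
 M=\bigl\{\{x_i,x_{i+r}\}:0\leq i\leq h-1\bigr\}\cup\bigl\{\{a_j,b_j\}:0\leq j\leq\ell\bigr\}
\]
is a pairing. Its vertices, which we call \emph{paired}, are those of $P$ together with $z_{g+1},\ldots,z_f$. The pairs of the first kind are far. Let $\delta_j$ be the deficit of $\{a_j,b_j\}$, so that $\df(M)=\sum_j\delta_j$.

The distances from $a_j$ and $b_j$ to the last vertices of their paths are $\alpha_j=r-1-j$ and $\beta_j=j$. Since $d(x_h,z)\geq r$, we have $d(a_j,b_j)\geq r-2j>\alpha_j-\beta_j$. Comparing distances from $c$ gives
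\[
 d(a_j,b_j)\geq(h+j)-(f-j)\geq h+2j-L=\beta_j-\alpha_j .
\]
Hence $d(a_j,b_j)\geq|\alpha_j-\beta_j|$. Define
\[
 \lambda_j=d(c,a_j)-\alpha_j=2j-\ell,\qquad
 \mu_j=d(c,b_j)-\beta_j=f-2j .
\]
Then $\lambda_j+\mu_j=g+1$. We assign to the $j$th pair the level
\[
 \rho_j=
 \begin{cases}
  -\lambda_j,&\lambda_j\leq0,\\
  \lambda_j-1,&\lambda_j\geq1.
 \end{cases}
\]
As $\lambda_j$ runs through $-\ell,-\ell+2,\ldots,\ell$, the level $\rho_j$ takes each of the values $0,1,\ldots,\ell$ exactly once.

\begin{claim}\label{clm:level}
If $\rho_j\geq1$, then $\delta_j\leq\ex_{\rho_j}(c)$.
\end{claim}

\begin{claimproof}
Suppose first that $\mu_j\geq\lambda_j$. We have $-\lambda_j\leq\rho_j<\mu_j$, where for $\lambda_j\leq0$ we use $\mu_j=g+1-\lambda_j$. The last $2\beta_j+1$ vertices of $Q$ have indices at least $\mu_j>g/2$, so they avoid $P$ by Claim~\ref{clm:overlap}. Thus Lemma~\ref{lem:level} applies.

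Suppose next that $\lambda_j>\mu_j$. Then $\lambda_j>g/2$, so $\lambda_j\geq1$ and $\rho_j=\lambda_j-1$. Consequently, $-\mu_j=\lambda_j-g-1\leq\rho_j<\lambda_j$. The last $2\alpha_j+1$ vertices of $P$ have indices at least $\lambda_j$, so they avoid $Q$. Thus Lemma~\ref{lem:level} applies with the two paths interchanged.

In both cases, $\ex_{\rho_j}(c)\geq r-d(a_j,b_j)$. Since $\ex_{\rho_j}(c)\geq0$, the claim follows.
\end{claimproof}

Let $p$ be the index with $\rho_p=0$, so that $\lambda_p\in\{0,1\}$. All levels are at most $\ell\leq r-2$, so Claim~\ref{clm:level} gives
\begin{equation}\label{eq:allbutone}
 \df(M)-\delta_p\leq\ex(c)-\ex_{r-1}(c).
\end{equation}
If $\delta_p\leq\ex_{r-1}(c)$, then $M$ is the required pairing. Assume from now on that $\delta_p>\ex_{r-1}(c)$. In particular, $d(a_p,b_p)\leq r-1$.

\begin{claim}\label{clm:centre}
Some vertex $w$ on a shortest $a_p$--$b_p$ path is within distance $r-1$ of every paired vertex.
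\end{claim}

\begin{claimproof}
Consider the balls $N_{\alpha_p}[a_p]$ and $N_{\beta_p}[b_p]$, whose radii sum to $r-1$. The first contains every $x_i$ with $i\geq\lambda_p$. The second contains every $z_i$ with $i\geq\mu_p=g+1-\lambda_p$. So together they contain all paired vertices other than $c$. They also contain $c$, unless $\lambda_p=1$ and $g\geq1$.

Since $d(a_p,b_p)\leq\alpha_p+\beta_p$, a shortest $a_p$--$b_p$ path has a vertex $w$ with $d(w,a_p)\leq\beta_p$ and $d(w,b_p)\leq\alpha_p$. Both balls lie in $N_{r-1}[w]$. This proves the claim unless $\lambda_p=1$ and $g\geq1$.

In that case, at least two vertices are far from $c$. If $L>r$, take $x_r$ and $x_{r+1}$. If $L=r$, then $h=1$, $f=r$, and $g=1$, and we take $x_r$ and $z_r$, which are distinct by Claim~\ref{clm:overlap}. Thus $\ex_{r-1}(c)\geq1$, and so $\delta_p\geq2$. Also, $\beta_p=p\geq1$, because $2p-\ell=1$. We may therefore choose $w$ with $d(w,a_p)\leq\beta_p-1$ and $d(w,b_p)\leq\alpha_p$. As $d(c,a_p)=\alpha_p+1$, this choice also gives $d(w,c)\leq r-1$.
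\end{claimproof}

Let $w'$ be a vertex far from $w$. By Claim~\ref{clm:centre}, $w'$ is not paired. If $w$ is not paired either, replace $\{a_p,b_p\}$ by $\{w,w'\}$.

If $w$ is paired, then its partner is within distance $r-1$ of it. Hence $w\in\{a_j,b_j\}$ for some $j$. Suppose that $w=a_j$; the other case is symmetric. Since $w$ lies on a shortest $a_p$--$b_p$ path,
\[
 d(a_j,b_j)\leq d(w,b_p)+d(b_p,b_j)=\bigl(d(a_p,b_p)-|j-p|\bigr)+|j-p|=d(a_p,b_p).
\]
So $\delta_j\geq\delta_p$, and we replace $\{a_j,b_j\}$ by $\{w,w'\}$.

In either case, we obtain a pairing of deficit at most $\df(M)-\delta_p$. By \eqref{eq:allbutone}, this is at most $\ex(c)$.
\end{proof}

\section{Relation Between Wiener Index and Radius (Proof of Theorem~\ref{thm:main})}\label{sec:main}

We begin by bounding the total excess of a pair in terms of its distance.

\begin{lemma}\label{lem:pair}
Let $u$ and $v$ be distinct vertices, and let $d=d(u,v)$.
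\begin{itemize}
\item[(a)] If $d\geq r$, then
\[
 \ex(u)+\ex(v)=k(r-2)+\sum_{y\in V}\bigl(d(y,u)+d(y,v)-r\bigr).
\]
Every term of the sum is nonnegative. The term of $y$ is positive if $y\notin\{u,v\}$ and $y$ is far from $u$ or from $v$.
\item[(b)] If $d<r$, then $\ex(u)+\ex(v)\geq k(d-2)+\ex_{r-1}(u)+\ex_{r-1}(v)$.
\end{itemize}
\end{lemma}

\begin{proof}
The identity in (a) follows from \eqref{eq:sigma}, because $nr-2(n-1)-2(r-1)^2=k(r-2)$. Its terms are nonnegative by the triangle inequality. If $y\notin\{u,v\}$ is far from one of $u,v$, then $d(y,u)+d(y,v)\geq r+1$.

Part (b) is trivial for $d\leq2$. Otherwise, let $1\leq i\leq d-2$ and $j=d-1-i$. The balls $N_i[u]$ and $N_j[v]$ are disjoint, and some edge joins them. Their shortest-path trees and this edge form a tree of diameter at most $2i+2j+1$. By Lemma~\ref{lem:cover}, at least $2r-2-2i-2j$ vertices lie outside both balls. Therefore,
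\[
 O_i(u)+O_j(v)\geq n+2r-2-2i-2j,
\]
which is equivalent to $\ex_i(u)+\ex_j(v)\geq k$. Sum this over the $d-2$ values of $i$. The level $r-1$ is not used in this sum, so (b) follows.
\end{proof}

We now distinguish two cases, according to the number of disjoint far pairs. In each case, we record what equality implies, for use in Section~\ref{sec:equality}.

\begin{lemma}\label{lem:many}
If $G$ has $r+1$ disjoint far pairs, then \eqref{eq:goal} holds. Equality implies that $r=3$, that $n=8$, and that $d(y,u)+d(y,v)=3$ for every vertex $y$ and each of the four pairs $\{u,v\}$.
\end{lemma}

\begin{proof}
Here $k\geq2$. By Lemma~\ref{lem:pair}(a), the total excess is at least
\[
 (r+1)k(r-2)=k(r-1)^2+k(r-3).
\]
Suppose that equality holds in \eqref{eq:goal}. Then $r=3$, all terms of the sums in Lemma~\ref{lem:pair}(a) vanish for the four pairs, and every vertex outside these pairs has excess $0$.

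Suppose that there is a vertex $y$ outside the pairs, and let $y'$ be far from $y$. Since the terms of $y$ vanish, $y'$ also lies outside the pairs. But Lemma~\ref{lem:pair}(a) gives $\ex(y)+\ex(y')\geq k>0$, a contradiction. Hence $n=8$.
\end{proof}

\begin{lemma}\label{lem:few}
Suppose that $G$ does not have $r+1$ disjoint far pairs. Let $M$ be any pairing of minimum deficit, let $S$ be its vertex set, and let $X=V\setminus S$. Then every vertex that is far from a vertex of $X$ lies in a far pair of $M$, and \eqref{eq:goal} holds. Equality in \eqref{eq:goal} implies the following.
\begin{itemize}
\item[(i)] $\ex(x)=\df(M)$ for every $x\in X$.
\item[(ii)] $d(y,u)+d(y,v)=r$ for every $y\in S$ and every far pair $\{u,v\}\in M$.
\item[(iii)] For every $x\in X$, the sum of $d(x,u)+d(x,v)-r$ over the far pairs $\{u,v\}\in M$ equals $1$.
\item[(iv)] Every vertex in a pair of $M$ that is not far has exactly one vertex far from it.
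\end{itemize}
\end{lemma}

\begin{proof}
Let $x\in X$, and let $x'$ be far from $x$. If $x'$ lies in a pair of $M$ that is not far, then replacing that pair by $\{x,x'\}$ lowers the deficit. If $x'\in X$, then either $\{x,x'\}$ can replace a pair of positive deficit, or $G$ has $r+1$ disjoint far pairs. All of these are impossible. So $x'$ lies in a far pair of $M$.

It follows that each of the $k$ vertices of $X$ contributes at least $1$ to the sum in Lemma~\ref{lem:pair}(a) for some far pair of $M$. Adding the bounds of Lemma~\ref{lem:pair} over all pairs of $M$ gives
\begin{equation}\label{eq:S}
 \sum_{y\in S}\ex(y)\geq k\bigl(r(r-2)-\df(M)\bigr)+k=k\bigl((r-1)^2-\df(M)\bigr).
\end{equation}
By Theorem~\ref{thm:pairs} and the minimality of $M$, every vertex has excess at least $\df(M)$. Hence
\begin{equation}\label{eq:X}
 \sum_{x\in X}\ex(x)\geq k\,\df(M).
\end{equation}
The sum of \eqref{eq:S} and \eqref{eq:X} is \eqref{eq:goal}.

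Equality in \eqref{eq:X} gives (i). Equality in \eqref{eq:S} forces all the nonnegative terms discarded from Lemma~\ref{lem:pair} to vanish. For part (a), this gives (ii) and (iii). For part (b), it gives $\ex_{r-1}(u)=0$ for every vertex $u$ in a pair that is not far, which is (iv).
\end{proof}

Lemmas~\ref{lem:many} and~\ref{lem:few} establish \eqref{eq:goal} for every $G$. This completes the proof of Theorem~\ref{thm:main}.

\section{Extremal Graphs (Proof of Theorem~\ref{thm:equality})}\label{sec:equality}

The graphs $G_{n,r,s}$ attain equality by \eqref{eq:value}. The cube has radius $3$ and $W(Q_3)=48=\binom82+4\cdot5$, so it also attains equality. Conversely, suppose that equality holds in \eqref{eq:goal}.

\medskip
\noindent\textbf{Case 1: $k=0$.}
Every vertex has excess $0$, and hence degree $2$. So $G\cong C_{2r}\cong G_{2r,r,1}$.

\medskip
\noindent\textbf{Case 2: $G$ has $r+1$ disjoint far pairs.}
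By Lemma~\ref{lem:many}, $V$ splits into four pairs $\{v,\bar v\}$ with $d(y,v)+d(y,\bar v)=3$ for all $y$. Thus each vertex is adjacent to exactly one vertex of each of the other three pairs. Moreover, $v\mapsto\bar v$ preserves distances.

Let $u$ have neighbours $x,y,z$. Then $\bar u$ has neighbours $\bar x,\bar y,\bar z$. Suppose that $x$ and $y$ are adjacent. Since $d(x,\bar u)=2$, the vertex $x$ is adjacent to one of $\bar x,\bar y,\bar z$, and this must be $\bar z$. Similarly, $y$ is adjacent to $\bar z$. Hence the neighbours of $x$ are $u,y,\bar z$, and the neighbours of $\bar y$ are $\bar u,\bar x,z$. These sets are disjoint, contradicting $d(x,\bar y)=2$.

So $x,y,z$ are pairwise nonadjacent, and each is adjacent to the partners of the other two. This determines all edges, and $G\cong Q_3$.

\medskip
\noindent\textbf{Case 3: $k\geq1$ and $G$ does not have $r+1$ disjoint far pairs.}
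Let $M$, $S$, and $X$ be as in Lemma~\ref{lem:few}.

\begin{claim}\label{clm:allfar}
Every pair of $M$ is far.
\end{claim}

\begin{claimproof}
Let $Y$ be the union of the pairs of $M$ that are not far, and let $a\in Y$. By (iv), there is exactly one vertex $a'$ far from $a$. The first assertion of Lemma~\ref{lem:few} shows that $a'\notin X$. By (ii) with $y=a$, the vertex $a'$ is not in a far pair of $M$. Hence $a'\in Y$, and $a$ is the only vertex far from $a'$. Thus $Y$ splits into far pairs. If $Y\neq\emptyset$, this contradicts the minimality of $M$.
\end{claimproof}

For $u\in S$, let $\bar u$ be its partner in $M$. By Claim~\ref{clm:allfar} and (ii),
\begin{equation}\label{eq:antipodal}
 d(y,u)+d(y,\bar u)=r\qquad\text{for all }y,u\in S.
\end{equation}
So every vertex of $S$ has total distance $r^2$ to $S$. By (iii), every vertex of $X$ has total distance $r^2+1$ to $S$. By \eqref{eq:sigma}, a vertex of excess $0$ has transmission $r^2+k$. Every $x\in X$ has excess $0$ by (i), so its total distance to $X$ is $k-1$. Hence $X$ is a clique.

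Let $x\in X$, and let $u\in S$ be far from $x$. By (iii), we have $d(x,u)=r$ and $d(x,\bar u)=1$. Put $v(x)=\bar u$. Replacing $\{u,\bar u\}$ by $\{u,x\}$ gives another pairing of deficit $0$, in which $v(x)$ is unpaired. Applying (i) to that pairing gives $\ex(v(x))=0$. So the total distance from $v(x)$ to $X$ is $k$, that is, $v(x)$ is adjacent to every vertex of $X$.

\begin{claim}\label{clm:cycle}
The set $S$ induces a cycle $C_{2r}$, and distances along this cycle equal distances in $G$.
\end{claim}

\begin{claimproof}
Fix $x\in X$ and put $v=v(x)$. Every vertex at distance at least $2$ from $v$ lies in $S$. Since $r\geq3$, there is therefore a vertex $y\in S$ with $d(v,y)=r-1$. By \eqref{eq:antipodal}, $d(v,\bar y)=1$ and $d(\bar y,\bar v)=r-1$. Hence there is an isometric path $(p_0,\ldots,p_r)$ with $p_0=v$, $p_1=\bar y$, and $p_r=\bar v$. All its vertices lie in $S$.

By \eqref{eq:antipodal}, $d(p_i,\bar p_j)=r-|i-j|$ and $d(\bar p_i,\bar p_j)=|i-j|$. So $p_0,\ldots,p_{r-1},\bar p_0,\ldots,\bar p_{r-1}$ are distinct, and their distances are those of a cycle in this order. As $|S|=2r$, they are all the vertices of $S$.
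\end{claimproof}

Each $x\in X$ has degree $k+2$, so it has exactly three neighbours in $S$. These neighbours are at distance at least $r-1$ from the partner of $v(x)$. By Claim~\ref{clm:cycle}, they are $v(x)$ and its two neighbours on the cycle.

For $x,x'\in X$, the vertex $v(x')$ is adjacent to $x$, so it is equal or adjacent to $v(x)$. The cycle has no triangle. Hence $v(x)$ takes either one value or two consecutive values on the cycle. Since $X$ is a clique, $G\cong G_{n,r,s}$ for some $s$. This completes the proof of Theorem~\ref{thm:equality}.

\section{Conclusion}\label{sec:conclusion}

We have determined the minimum Wiener index, together with all extremal graphs, for every order $n$ and every radius $r\geq3$. The inequality conjectured by Chen, Wu, and An holds without exception. Their list of extremal graphs is complete once $Q_3$ is added.

Two questions remain. Cambie~\cite{cambie} formulated an analogous conjecture for digraphs and proved it for large order. Our argument uses the symmetry of distances in Lemma~\ref{lem:cover}, so it does not apply there. Also, Vizing's theorem and Theorem~\ref{thm:main} say that $G_{n,r,s}$ minimises the sum of $\psi(d(u,v))$ over all pairs for $\psi(d)=\min\{d,2\}$ and for $\psi(d)=d$, respectively. It would be interesting to know whether the same is true for every nondecreasing concave function $\psi$.

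\end{document}
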